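\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\avg}{avg}

\title{A phase transition for reconstruction from imaginary multiplicative chaos in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\renewcommand{\Re}{\operatorname{Re}}

\maketitle

\begin{abstract}
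Aru and Junnila proved that in dimensions $d\ge2$ the imaginary chaos $\exp(i\beta\Gamma)$ determines the gradient of the log-correlated field $\Gamma$ for all $\beta\in(0,\sqrt d)$, and left the case $d=1$ open. We show that in dimension one there is a phase transition strictly inside the range $\beta\in(0,1)$ where the chaos exists. There is a constant $\beta_c\in[1/20,1/\sqrt2]$, the same for all fields, such that the derivative of $\Gamma$ is locally recoverable from the chaos for $\beta<\beta_c$ and is not for $\beta>\beta_c$.
\end{abstract}

\section{Introduction}

\noindent Let $\Gamma$ be a log-correlated Gaussian field in dimension $d$. For $\beta\in(0,\sqrt d)$ its imaginary multiplicative chaos $\mu=\mu_\beta$ is the random distribution obtained as the limit of $\exp(i\beta\Gamma_\eps+\frac{\beta^2}{2}\E\Gamma_\eps^2)$, where $\Gamma_\eps$ is a mollification of $\Gamma$ \cite{JSW}. Informally, $\mu$ records the field modulo $2\pi/\beta$, and we ask whether the field can be read back from it.

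For real multiplicative chaos the answer is yes. This was proved in the plane by Berestycki, Sheffield and Sun \cite{BSS}, and in every dimension, up to and including criticality, by Vihko \cite{V}. For imaginary chaos, Aru and Junnila \cite{AJ} showed that $\nabla\Gamma$ is locally recoverable whenever $d\ge2$, for all $\beta\in(0,\sqrt d)$. Their estimator is quadratic in the chaos, and at scale $\eta$ it carries a noise of variance $\eta^{d-2}$. It therefore breaks down for $d=1$, a case which they left open. Much has since been learnt about imaginary chaos, including in dimension one \cite{AJJ,ABJJ,BRV}, but to our knowledge reconstruction for $d=1$ has been neither proved nor disproved for any value of $\beta$.

In this note we show that both outcomes occur. From now on $U\subset\reals$ is an open interval and $\Gamma$ is a centred Gaussian field on $U$ with covariance
\begin{equation}\label{eq:cov}
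C(x,y)=\log\frac1{|x-y|}+g(x,y),\qquad g\in C^1(U\times U).
\end{equation}
This includes the class considered in \cite{AJ}, where $g$ is $C^2$.

\begin{theorem}[Phase transition]\label{thm:main}
There is a constant $\beta_c$ with
\[\frac1{20}\le\beta_c\le\frac1{\sqrt2}\]
such that the following holds for every field $\Gamma$ with covariance \eqref{eq:cov}.
\begin{enumerate}[label=\rm(\roman*)]
\item If $0<\beta<\beta_c$, then $\Gamma'$ is locally recoverable from $\mu_\beta$.
\item If $\beta_c<\beta<1$, then $\Gamma'$ is not locally recoverable from $\mu_\beta$. More precisely, it is not recoverable on any interval $V\Subset U$ on which $\Gamma$ is non-degenerate.
\end{enumerate}
\end{theorem}

The terms are defined as follows. For an open set $V\subset U$, let $\M_\beta(V)$ be the completed $\sigma$-algebra generated by $\mu_\beta|_V$. We call $\Gamma'$ \emph{recoverable on $V$} if $\langle\Gamma',f\rangle$ is $\M_\beta(V)$-measurable for all $f\in C_c^\infty(V)$. We call it \emph{locally recoverable} if this holds for every $V$, which is the notion used in \cite{AJ}. Finally, in the spirit of \cite{AJJ}, we call $\Gamma$ \emph{non-degenerate on $V$} if $\Var\langle\Gamma,f\rangle\ge c\|f\|^2_{H^{-1/2}}$ for some $c>0$ and all $f\in C_c^\infty(V)$. Every point of $U$ has a neighbourhood on which this holds (Lemma~\ref{lem:equiv}).

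As in higher dimensions, a normalisation of the additive constant turns (i) into a statement about the field itself. For instance, the trace of the Gaussian free field on the circle has average zero, which gives the following.

\begin{corollary}[Recovery of the field]
Let $\Gamma$ be the field on the unit circle with covariance $-\log|e^{ix}-e^{iy}|$. If $\beta<\beta_c$, then $\Gamma$ is measurable with respect to $\mu_\beta$.
\end{corollary}

Above $1/\sqrt2$ the failure is stronger than stated in (ii). Boundary data do not help, and no single linear observable can be recovered.

\begin{theorem}[Loss of information]\label{thm:neg}
Let $\beta\in(1/\sqrt2,1)$, let $V\subset W\Subset U$ be open intervals, and suppose that $\Gamma$ is non-degenerate on $W$. If $f\in C_c^\infty(V)$ is not identically zero, then $\langle\Gamma,f\rangle$ is not measurable with respect to the pair $(\mu_\beta|_W,\Gamma|_{W\setminus\overline V})$.
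\end{theorem}

\begin{remark}
We conjecture that $\beta_c=1/\sqrt2$, but we do not prove this, nor do we decide what happens at $\beta_c$. The constant $1/20$ is not optimised. The constant $1/\sqrt2$ is sharp for the mechanism behind Theorem~\ref{thm:neg}: by Proposition~\ref{prop:nojump}, below this value the difference of two copies of the field cannot have an isolated jump of size $2\pi/\beta$.
\end{remark}

A reconstruction transition was found earlier for the discrete two-dimensional Gaussian free field by Garban and Sep\'ulveda \cite{GS}. In the plane, \cite{AJ} shows that no such transition takes place in the range where the continuum chaos exists, whereas on the line it does. One may also compare Theorem~\ref{thm:main} with the roughening transition of the discrete Gaussian chain with $1/r^2$ interactions \cite{FZ}, where steps likewise have logarithmic energy.

The idea behind Theorem~\ref{thm:neg} is that the two fields $\Gamma\pm\frac\pi\beta\one_{[a,b]}$ have the same chaos, because $e^{i\pi}=e^{-i\pi}$. For fixed $a,b$ their laws are singular with respect to that of $\Gamma$, since an indicator just fails to lie in $H^{1/2}$. However, a jump of size $\pi/\beta$ is the Hilbert transform of a logarithmic singularity of strength $1/\beta$. The theory of \emph{real} chaos \cite{K}, seen as a theory of randomised shifts as in \cite{Sh}, says that such a singularity can be inserted at a \emph{random} point in an absolutely continuous way when $1/\beta<\sqrt2$.

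For the positive result we do not construct an estimator. We take two copies of the field that are conditionally independent given the chaos, an idea also used in \cite{GS}, and show that they differ by a constant. If the local averages of $\beta$ times their difference ever cross an odd multiple of $\pi$, then bisection yields a nested sequence of crossings, one on each dyadic scale. At each crossing one of the two copies has to behave atypically, and for small $\beta$ a martingale bound shows that this cannot go on for ever.

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:neg}}

\noindent We first fix notation and reduce the problem to a single field. Let $\varphi\ge0$ be a smooth function of integral one supported in $[-1,1]$, and put $\varphi_\eps=\eps^{-1}\varphi(\cdot/\eps)$. For a Gaussian variable $Y$ write ${:}e^{iY}{:}=e^{iY+\frac12\Var Y}$. We use the convention $\hat f(p)=\int f(x)e^{-ipx}\,dx$.

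Let $V\Subset U$ be an interval. On $V\times V$ the covariance of $\Gamma*\varphi_\eps(x)$ and $\Gamma*\varphi_\delta(y)$ is at most $-\log|x-y|+O(1)$, and it tends to $C(x,y)$ off the diagonal as $\eps,\delta\to0$. For $\beta<1$, dominated convergence therefore gives
\begin{equation}\label{eq:mu}
\langle\mu,f\rangle=\lim_{\eps\to0}\int f(x)\,{:}e^{i\beta\Gamma*\varphi_\eps(x)}{:}\,dx\quad\text{in }L^2(\Omega),\qquad f\in L^2(V),
\end{equation}
see \cite{JSW}. The approximations and the limit have $L^2(\Omega)$-norm at most a constant times $\|f\|_{L^2}$. In particular $\langle\mu,f\rangle$ is $\M_\beta(V)$-measurable for every $f\in L^2(V)$.

Our reference field is a $\star$-scale invariant field with seed $k(x)=e^{-x^2/2}$. Let $B$ be a space-time white noise with filtration $(\mathcal F_t)$, let $\rho(x)=(2/\pi)^{1/4}e^{-x^2}$, so that $\rho*\rho=k$, and set
\[X_t(x)=\int_0^t\!\int_\reals e^{u/2}\rho(e^u(x-y))\,B(du,dy).\]
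These are continuous martingales in $t$ with $d\langle X(x),X(y)\rangle_t=k(e^t(x-y))\,dt$. The limit $X=X_\infty$ is stationary, with covariance $K(x-y)$ and spectral density $S=\hat K$ given by
\[K(x)=\int_{|x|}^\infty e^{-u^2/2}\,\frac{du}u,\qquad S(p)=\frac{\sqrt{2\pi}}{|p|}\int_0^{|p|}e^{-u^2/2}\,du.\]
The function $K(x)+\log|x|$ is smooth, $S(p)\asymp(1+|p|)^{-1}$, and $\pi-|p|S(p)$ decays faster than any power. Thus $X$ is of the form \eqref{eq:cov} and is non-degenerate on every interval, and $\langle X,f\rangle$ is defined for all $f\in L^2(\reals)$.

\begin{lemma}\label{lem:equiv}
Every point of $U$ lies in an open interval on which $\Gamma$ is non-degenerate. If $\Gamma$ is non-degenerate on an interval $V\Subset U$, then the laws of $\Gamma|_V$ and $X|_V$ are equivalent.
\end{lemma}

\begin{proof}
Give $H^{-1/2}(\reals)$ the inner product defined by the covariance of $X$. For an interval $V\Subset U$, the function $C(x,y)-K(x-y)$ agrees on $V\times V$ with some $G\in C^1_c(\reals^2)$. Since
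\[\int(1+|p|)(1+|q|)\,|\hat G(p,q)|^2\,dp\,dq\lesssim\|G\|_{H^1}^2<\infty,\]
the bilinear form with kernel $G$ is represented by a Hilbert--Schmidt operator $T$ on $H^{-1/2}$. By the Feldman--H\'ajek theorem \cite[Chapter~6]{Bog}, two centred Gaussian laws are equivalent if their covariance forms are comparable and their difference is Hilbert--Schmidt relative to one of them. This proves the second claim.

For the first, take $x_0\in V$ and let $\Pi_\delta$ be the orthogonal projection onto the closure of $C_c^\infty(x_0-\delta,x_0+\delta)$. No non-zero element of $H^{-1/2}$ is supported at a point, so $\Pi_\delta\to0$ strongly as $\delta\to0$. As $T$ is compact, $\|\Pi_\delta T\Pi_\delta\|\le1/2$ for small $\delta$.
\end{proof}

To transfer statements between equivalent laws we view the chaos as a functional of the field. For $\omega\in\mathcal D'(V)$, $f\in C_c^\infty(V)$ and small $\eps$ put
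\[m_\eps(\omega,f)=\eps^{-\beta^2/2}\int f(x)\,e^{i\beta\omega*\varphi_\eps(x)}\,dx.\]
We have $\Var\Gamma*\varphi_\eps(x)=\log(1/\eps)+c_\varphi+g(x,x)+o(1)$ uniformly on $V$, with $c_\varphi$ a constant. Hence $m_\eps(\Gamma,f)$ converges in $L^2(\Omega)$ to $\mu$ tested against $f(x)e^{-\beta^2(c_\varphi+g(x,x))/2}$. Fix a sequence $f_j\in C_c^\infty(V)$ dense in $L^2(V)$, and a sequence $\eps_n\to0$ along which every $m_{\eps_n}(X,f_j)$ converges almost surely. Wherever the limits exist, define
\begin{equation}\label{eq:m}
\mathbf m(\omega)=\Big(\lim_{n\to\infty}m_{\eps_n}(\omega,f_j)\Big)_{j\ge1}.
\end{equation}
If $\Gamma$ is non-degenerate on $V$, then by Lemma~\ref{lem:equiv} the sequence $\mathbf m(\Gamma|_V)$ is almost surely defined, and it generates $\M_\beta(V)$. The map $\mathbf m$ does not depend on $\Gamma$. So a functional of the field on $V$ is determined by the chaos on $V$ for $\Gamma$ if and only if it is for $X$.

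Let $\mathsf R(\beta)$ be the statement that $X'$ is recoverable on $(0,1)$ from the chaos with parameter $\beta$.

\begin{lemma}\label{lem:mono}
If $\Gamma$ is non-degenerate on an interval $V\Subset U$, then $\Gamma'$ is recoverable on $V$ from $\mu_\beta$ if and only if $\mathsf R(\beta)$ holds. Moreover, $\mathsf R(\beta_2)$ implies $\mathsf R(\beta_1)$ whenever $0<\beta_1<\beta_2<1$.
\end{lemma}

\begin{proof}
An affine change of variables preserves \eqref{eq:cov} and non-degeneracy, and commutes with forming the chaos. We may thus take $V=(0,1)$, and the first claim follows from the preceding discussion.

For the second, let $Y$ be an independent copy of $X$ and $\alpha=(\beta_2^2-\beta_1^2)^{1/2}$. Then $Z=(\beta_1X+\alpha Y)/\beta_2$ has the law of $X$. For $f\in C_c^\infty(0,1)$, the dominated convergence argument behind \eqref{eq:mu} shows that
\[\int f(x)\,{:}e^{i\beta_1X*\varphi_\delta(x)}{:}\;{:}e^{i\alpha Y*\varphi_\eps(x)}{:}\,dx\]
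converges in $L^2(\Omega)$ as $(\delta,\eps)\to0$. Taking $\delta=\eps$ identifies the limit as the $\beta_2$-chaos of $Z$ tested against $f$. Letting $\delta\to0$ first shows that the limit is measurable with respect to $\M\vee\sigma(Y)$, where $\M$ is generated by the $\beta_1$-chaos of $X$ on $(0,1)$. Under $\mathsf R(\beta_2)$ the same is then true of $\langle Z',f\rangle$, and hence of $\langle X',f\rangle$. As $Y$ is independent of $X$, the variable $\langle X',f\rangle$ is $\M$-measurable.
\end{proof}

Define $\beta_c=\sup\{\beta\in(0,1):\mathsf R(\beta)\text{ holds}\}$. Part (ii) of Theorem~\ref{thm:main} follows from Lemmas~\ref{lem:equiv} and \ref{lem:mono}. So does part (i), after splitting the test function by a partition of unity into pieces supported in short intervals. It remains to prove Theorem~\ref{thm:neg}, which gives $\beta_c\le1/\sqrt2$, and to prove $\mathsf R(\beta)$ for $\beta\le1/20$.

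\subsection{Non-measurability above $1/\sqrt2$}

We write $Y\ll Y'$ if the law of $Y$ is absolutely continuous with respect to that of $Y'$.

\begin{proposition}\label{prop:jump}
Let $0<\gamma<\sqrt2$ and let $A_1<A_2$ be two disjoint bounded open intervals. Let $a,b$ be uniform on $A_1,A_2$, independent of each other and of $X$. Then $X\pm\pi\gamma\one_{[a,b]}\ll X$.
\end{proposition}

\begin{proof}
By Kahane's theorem (\cite{K}, see also \cite[Section~2]{RV}), the martingale
\[L_t=\frac1{|A_1|}\int_{A_1}e^{\gamma X_t(x)-\gamma^2t/2}\,dx\]
converges in $L^1(\Omega)$ to a limit $L$ when $\gamma<\sqrt2$. Let $K_t$ be the covariance function of $X_t$. For $h_1,\dots,h_n\in L^2(\reals)$ and bounded continuous $F$, Girsanov's theorem gives
\[\E\big[L_t\,F\big((\langle X,h_j\rangle)_j\big)\big]=\E F\big((\langle X,h_j\rangle+\gamma K_t*h_j(a))_j\big).\]
Since $K_t\to K$ in $L^2(\reals)$, we may let $t\to\infty$. Thus for every sequence $h_j\in L^2(\reals)$,
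\begin{equation}\label{eq:rooted}
\big(\langle X,h_j\rangle+\gamma K*h_j(a)\big)_{j\ge1}\ll\big(\langle X,h_j\rangle\big)_{j\ge1}.
\end{equation}

Let $\mathcal H$ be the Hilbert transform, that is, the Fourier multiplier $-i\sgn p$. It preserves the covariance form of $X$, so the process $f\mapsto\langle X,-\mathcal Hf\rangle$ has the law of $X$. Put $\psi_a=(\mathcal HK)(\cdot-a)\in L^2(\reals)$. Since $\mathcal H^*=-\mathcal H$, we have $K*(-\mathcal Hf)(a)=\langle\psi_a,f\rangle$. Applying \eqref{eq:rooted} with $h_j=-\mathcal Hf_j$, for a dense sequence of test functions $f_j$, we obtain $X+\gamma\psi_a\ll X$.

The same holds for $b$, and by the symmetry $X\mapsto-X$ it holds with either sign. Adding an independent shift preserves absolute continuity, and so
\[X+\gamma\psi_a-\gamma\psi_b\ll X-\gamma\psi_b\ll X.\]
Now $h=\pi\one_{[a,b]}-\psi_a+\psi_b$ has Fourier transform
\[\hat h(p)=\frac{e^{-ipa}-e^{-ipb}}{ip}\,\big(\pi-|p|S(p)\big),\]
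which is bounded and rapidly decaying. Hence $\int|\hat h|^2/S<\infty$, that is, $h$ lies in the Cameron--Martin space of $X$. Conditionally on $(a,b)$, the fields $X+\gamma\psi_a-\gamma\psi_b$ and $X+\pi\gamma\one_{[a,b]}$ therefore have equivalent laws. This proves the claim for the plus sign, and the minus sign follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Let $\mathbf m$ be the map \eqref{eq:m} for the interval $W$, and suppose that the conclusion fails. By Lemma~\ref{lem:equiv} there is then a measurable $F$ such that
\begin{equation}\label{eq:F}
\langle\omega,f\rangle=F\big(\mathbf m(\omega),\omega|_{W\setminus\overline V}\big)
\end{equation}
holds almost surely for $\omega=X|_W$. Choose intervals $A_1<A_2$ in $V$ such that $\int_a^bf\ne0$ for all $a\in A_1$ and $b\in A_2$. As $\gamma=1/\beta<\sqrt2$, Proposition~\ref{prop:jump} shows that almost surely $\mathbf m$ is defined, and \eqref{eq:F} holds, for both of the fields
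\[X^\pm=X\pm\frac\pi\beta\one_{[a,b]}.\]
The functions $e^{i\beta X^\pm*\varphi_\eps}$ coincide outside the $\eps$-neighbourhood of $\{a,b\}$. Consequently
\[|m_\eps(X^+,f_j)-m_\eps(X^-,f_j)|\le8\|f_j\|_\infty\,\eps^{1-\beta^2/2}\to0,\]
and $\mathbf m(X^+)=\mathbf m(X^-)$. The two fields also agree outside $\overline V$. So \eqref{eq:F} gives $0=\langle X^+-X^-,f\rangle=\frac{2\pi}\beta\int_a^bf$, a contradiction.
\end{proof}

\subsection{Measurability for small $\beta$}

Throughout this subsection $0<\beta\le1/20$ and $\mu$ is the chaos of $X$.

\begin{proposition}\label{prop:unique}
Let $X,\tilde X$ be any coupling of two copies of the reference field whose chaoses agree on $(0,1)$. Then for every $f\in C_c^\infty(0,1)$ we have $\langle X-\tilde X,f'\rangle=0$ almost surely.
\end{proposition}

This implies $\mathsf R(\beta)$. Indeed, take $X$ and $\tilde X$ conditionally independent and identically distributed given $\mathbf m(X|_{(0,1)})$. The proposition then says that the conditional variance of $\langle X',f\rangle$ is zero.

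Let $\mathcal D_n$ be the set of dyadic subintervals of $[0,1]$ of length $2^{-n}$. Write $\avg_I$ for the average over $I$, and put $X(I)=|I|^{-1}\langle X,\one_I\rangle$. A \emph{pair} $P=(I,I^+)$ consists of two consecutive intervals of the same $\mathcal D_n$, and we set $\Delta(P)=X(I^+)-X(I)$. The four halves of $I$ and $I^+$ form three pairs, which we call the \emph{successors} of $P$. A \emph{chain} is a sequence of pairs, each a successor of the previous one.

To compare the chaos on $I$ with the phase $e^{i\beta X(I)}$, we define
\begin{equation}\label{eq:xi}
\xi(I)=e^{-i\beta X(I)}\,\frac{\langle\mu,w_I\one_I\rangle}{|I|},\qquad
w_I(x)=\exp\Big(\frac{\beta^2}2\Var X(I)-\beta^2\avg_{y\in I}K(x-y)\Big).
\end{equation}
The deterministic weight $w_I$ is chosen so that $\xi(I)$ is the average over $I$ of the chaos of the field $X-X(I)$. More precisely, put
\[N^I_t(x)=X_t(x)-X_t(I),\qquad\xi_t(I)=\avg_{x\in I}\,{:}e^{i\beta N^I_t(x)}{:}\,.\]
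Then $\xi_t(I)$ is a continuous martingale started from $1$, and $\xi_t(I)\to\xi(I)$ in $L^2(\Omega)$. To check the convergence, note that \eqref{eq:mu} gives $\E[\langle\mu,f\rangle\mid\mathcal F_t]=\int f\,{:}e^{i\beta X_t}{:}$, and that the weight defined as in \eqref{eq:xi} from $X_t$ converges uniformly to $w_I$. Let also $\Delta_t(P)=X_t(I^+)-X_t(I)$.

\begin{lemma}\label{lem:qv}
Let $I\in\mathcal D_n$, let $P$ be a pair in $\mathcal D_n$, and write $r=2^{-n}e^t$. For every $\zeta\in\mathbb C$ with $|\zeta|=1$,
\begin{align}
\frac d{dt}\big\langle\Re(\zeta\xi(I))\big\rangle_t&\le\beta^2e^{\beta^2}\max(1,r)^{2\beta^2}\min\Big(\frac{r^2}{12},\frac{\sqrt{2\pi}}r\Big),\label{eq:qv1}\\
\frac d{dt}\big\langle\Delta(P)\big\rangle_t&\le\min\Big(r^2,\frac{2\sqrt{2\pi}}r\Big).\label{eq:qv2}
\end{align}
In particular $\sup_I\E|\xi(I)|^2<\infty$.
\end{lemma}

\begin{proof}
We use two elementary bounds. The first is $2(1-k(u))\le\min(u^2,2)$. The second follows from $\|k\|_{L^1}=\sqrt{2\pi}$: for real $h$,
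\begin{equation}\label{eq:young}
\iint h(x)h(y)k(e^t(x-y))\,dx\,dy\le\sqrt{2\pi}\,e^{-t}\|h\|_{L^2}^2.
\end{equation}
Writing $P=(J,J^+)$ and $\Delta_t(P)=\avg_{x\in J}(X_t(x+2^{-n})-X_t(x))$, the first bound gives the estimate $r^2$ in \eqref{eq:qv2}. Taking $h=2^n(\one_{J^+}-\one_J)$ in \eqref{eq:young} gives the other one.

Let $v_t(x)=\Var N_t^I(x)$ for $x\in I$. As $N_t^I(x)=\avg_{y\in I}(X_t(x)-X_t(y))$, we have $\dot v_t(x)\le\min(r^2,2)$. Integrating with $dt=dr/r$ gives $v_t(x)\le1+2\log\max(1,r)$. Moreover,
\[\avg_{x\in I}\dot v_t(x)=\avg_{x,y\in I}\big(1-k(e^t(x-y))\big)\le\frac{r^2}{12}.\]
By It\^o's formula,
\[d\Re(\zeta\xi_t(I))=\beta\avg_{x\in I}b_t(x)\,dN_t^I(x)=\beta\avg_{x\in I}\big(b_t(x)-\avg\nolimits_Ib_t\big)\,dX_t(x),\]
where $b_t(x)=\Re(i\zeta\,{:}e^{i\beta N_t^I(x)}{:})$ satisfies
\[b_t(x)^2\le e^{\beta^2v_t(x)}\le e^{\beta^2}\max(1,r)^{2\beta^2}.\]
Applying Cauchy--Schwarz to the first expression bounds the rate of the quadratic variation by $\beta^2\|b_t\|_\infty^2\,r^2/12$. Applying \eqref{eq:young} to the second bounds it by $\beta^2\|b_t\|_\infty^2\sqrt{2\pi}/r$. This proves \eqref{eq:qv1}. The last claim holds because the right-hand side of \eqref{eq:qv1} is integrable against $dr/r$ on $(0,\infty)$.
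\end{proof}

For a pair $P$ and one of its two intervals $J$, define the \emph{defect}
\[R(P,J)=|\xi(J)-1|+\frac\beta\pi|\Delta(P)|.\]

\begin{lemma}\label{lem:chain}
Almost surely, for every infinite chain $P_0,P_1,\dots$ and every choice of $J_j\in P_j$, we have $\sum_{j=1}^NR(P_j,J_j)<N$ for all large $N$.
\end{lemma}

\begin{proof}
There are countably many pairs, so we may fix $P_0$. Let $\kappa=1/\cos(\pi/8)<1.083$, so that $|z|\le\kappa\max_{\zeta^8=1}\Re(\zeta z)$ for all $z\in\mathbb C$. If $\sum_{j=1}^NR(P_j,J_j)\ge N$, then $M_\infty\ge N$ for one of the martingales
\[M_t=\sum_{j=1}^N\Big(\kappa\Re\big(\zeta_j(\xi_t(J_j)-1)\big)+\sigma_j\frac\beta\pi\Delta_t(P_j)\Big),\qquad\zeta_j^8=1,\quad\sigma_j=\pm1.\]
They all start from $0$. Counting the choices of $(P_j,J_j,\zeta_j,\sigma_j)$, there are $(3\cdot2\cdot8\cdot2)^N=96^N$ of them.

Fix one such $M$. By Lemma~\ref{lem:qv} and $\beta^2\le1/400$, the square root of the rate of the quadratic variation of the $j$th summand is at most $\beta s(e^t|J_j|)$, where
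\[s(r)=\begin{cases}0.64\,r,&r\le2,\\2.44\,r^{-0.49},&r>2.\end{cases}\]
Indeed,
\[\frac{\kappa e^{\beta^2/2}2^{\beta^2}}{\sqrt{12}}+\frac1\pi<0.64\qquad\text{and}\qquad\kappa e^{\beta^2/2}(2\pi)^{1/4}+\frac{(8\pi)^{1/4}}\pi<2.44.\]
The lengths $|J_j|$ form a geometric sequence of ratio $1/2$. Hence for every $t$,
\[\sum_{j=1}^Ns(e^t|J_j|)\le2.56+\frac{2.44}{2^{0.49}-1}<8.6,\]
while for every $j$,
\[\int_0^\infty s(e^t|J_j|)\,dt\le\int_0^\infty s(r)\,\frac{dr}r=1.28+\frac{2.44}{0.49\cdot2^{0.49}}<4.9.\]
By the triangle inequality we obtain the deterministic bound
\[\langle M\rangle_\infty\le\beta^2\int_0^\infty\Big(\sum_{j=1}^Ns(e^t|J_j|)\Big)^2dt\le8.6\cdot4.9\,\beta^2N\le43\beta^2N.\]
The exponential inequality for continuous martingales now gives
\[\Prob(M_\infty\ge N)\le\exp\Big(-\frac N{86\beta^2}\Big)\le e^{-4.65N}.\]
Since $\log96<4.57$, a union bound and the Borel--Cantelli lemma finish the proof.
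\end{proof}

We also need a law of large numbers. Let $\xi^{(n)}$ be the step function on $[0,1]$ that equals $\xi(I)$ on each $I\in\mathcal D_n$.

\begin{lemma}\label{lem:lln}
For every dyadic interval $Q$ we have $\int_Q\xi^{(n)}\to|Q|$ in $L^2(\Omega)$.
\end{lemma}

\begin{proof}
We have $\E\xi(I)=1$. If $I,J\in\mathcal D_n$ are at distance at least $\delta>0$, then
\[\E\,\xi(I)\overline{\xi(J)}=\avg_{x\in I,\,y\in J}e^{\beta^2\Lambda(x,y)},\]
where
\[\Lambda(x,y)=\avg_{x'\in I,\,y'\in J}\big(K(x-y)-K(x'-y)-K(x-y')+K(x'-y')\big).\]
Here $|\Lambda|\le4^{-n}\sup_{|u|\ge\delta}|K''(u)|$, which tends to $0$ as $n\to\infty$. By the second moment bound in Lemma~\ref{lem:qv}, the intervals $I,J$ at distance less than $\delta$ contribute $O(\delta+2^{-n})$ to the variance of $\int_Q\xi^{(n)}$. Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
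We mark with a tilde the quantities built from $\tilde X$. The variables $\xi(I)$ and $\Delta(P)$ are functions of $X$ alone, so Lemmas~\ref{lem:chain} and \ref{lem:lln} hold for each of the two fields, whatever the coupling. Put $\Theta(I)=\beta(X(I)-\tilde X(I))$. Since the chaoses agree, \eqref{eq:xi} gives, almost surely for all dyadic $I$,
\begin{equation}\label{eq:key}
\tilde\xi(I)=e^{i\Theta(I)}\xi(I).
\end{equation}

\medskip
\noindent\textbf{The difference never crosses an odd multiple of $\pi$:}
\medskip

Let $\ell\in\pi+2\pi\Z$. Say that $P=(I,I^+)$ \emph{crosses} $\ell$ if $\ell$ lies in the closed interval with endpoints $\Theta(I)$ and $\Theta(I^+)$. The value of $\Theta$ on an interval is the mean of its values on the two halves. So if $P$ crosses $\ell$, then among its four halves there is one with $\Theta\le\ell$ and one with $\Theta\ge\ell$, and hence some successor of $P$ crosses $\ell$. A single crossing pair therefore starts an infinite chain of crossing pairs.

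If $P$ crosses $\ell$, then one of its intervals $J$ satisfies
\[|\Theta(J)-\ell|\le\tfrac12|\Theta(I^+)-\Theta(I)|\le\tfrac\beta2\big(|\Delta(P)|+|\tilde\Delta(P)|\big).\]
By \eqref{eq:key} we have $e^{i\Theta(J)}-1=e^{i\Theta(J)}(1-\xi(J))+(\tilde\xi(J)-1)$. Thus
\[|\xi(J)-1|+|\tilde\xi(J)-1|\ge|e^{i\Theta(J)}-1|=2\Big|\cos\frac{\Theta(J)-\ell}2\Big|\ge2-\frac2\pi|\Theta(J)-\ell|.\]
Together these two displays give $R(P,J)+\tilde R(P,J)\ge2$. Summing along an infinite chain of crossing pairs contradicts Lemma~\ref{lem:chain}. So almost surely no pair crosses any $\ell\in\pi+2\pi\Z$.

\medskip
\noindent\textbf{The difference is constant:}
\medskip

Let $\Theta_n$ be the step function equal to $\Theta(I)$ on each $I\in\mathcal D_n$. By the first step, for each $n\ge1$ all values of $\Theta_n$ lie in a single interval $(2\pi q-\pi,2\pi q+\pi)$ with $q\in\Z$. The random integer $q$ does not depend on $n$, because the mean of $\Theta_n$ is $\Theta([0,1])$. For almost every realisation, $(\Theta_n)$ is therefore a bounded dyadic martingale on $[0,1]$. It converges in $L^2(0,1)$ to a function $\Theta_\infty$ with values in $[2\pi q-\pi,2\pi q+\pi]$. Approximating a test function $h\in C_c^\infty(0,1)$ in $L^2$ by its dyadic averages gives
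\begin{equation}\label{eq:limit}
\beta\langle X-\tilde X,h\rangle=\int_0^1h\,\Theta_\infty\qquad\text{almost surely}.
\end{equation}

For $Q\in\mathcal D_l$ and $n\ge l$, the identity \eqref{eq:key} yields
\[\int_Q\tilde\xi^{(n)}-e^{i\Theta(Q)}\int_Q\xi^{(n)}=\int_Q\big(e^{i\Theta_n}-e^{i\Theta_l}\big)\xi^{(n)}.\]
By Lemma~\ref{lem:lln} the left-hand side tends to $|Q|(1-e^{i\Theta(Q)})$ in $L^2(\Omega)$ as $n\to\infty$. Take absolute values, sum over $Q\in\mathcal D_l$, and apply Cauchy--Schwarz together with the second moment bound in Lemma~\ref{lem:qv}. This gives
\[\E\int_0^1|1-e^{i\Theta_l}|\lesssim\big(\E\|\Theta_\infty-\Theta_l\|_{L^2(0,1)}^2\big)^{1/2}.\]
Since $|\Theta_\infty-\Theta_l|\le2\pi$, the right-hand side tends to $0$ as $l\to\infty$ by dominated convergence. Hence almost surely $e^{i\Theta_\infty}=1$ almost everywhere. Given the range of $\Theta_\infty$, this forces $\Theta_\infty=2\pi q$ almost everywhere, and \eqref{eq:limit} with $h=f'$ proves the proposition.
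\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Absence of jumps below $1/\sqrt2$}

We close by showing that the construction used for Theorem~\ref{thm:neg} cannot be pushed to smaller $\beta$. Note that $2\pi/\beta>2\sqrt2\,\pi$ exactly when $\beta<1/\sqrt2$.

\begin{proposition}\label{prop:nojump}
For any coupling $X,\tilde X$ of two copies of the reference field, almost surely there is no $x_0\in(0,1)$ in a neighbourhood of which $X-\tilde X=c+\lambda\one_{(x_0,\infty)}$ for constants $c,\lambda$ with $|\lambda|>2\sqrt2\,\pi$.
\end{proposition}

\begin{proof}
Let $\chi$ be smooth, even, supported in $[-1,1]$ and equal to $1$ near $0$. For rational $\delta>0$ and $\eps=2^{-n}<\delta$, put
\[\phi_\eps(y)=\frac{\chi(y/\delta)-\chi(y/\eps)}{\pi y}.\]
Then $\hat\phi_\eps(p)=-i(u(\delta p)-u(\eps p))$, where $u(p)=\frac1\pi\int\chi(y)\sin(py)\,\frac{dy}y$ is smooth and odd, and $u(p)-1$ decays rapidly as $p\to+\infty$. Therefore
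\[\Var\langle X,\phi_\eps\rangle=\frac1{2\pi}\int S|\hat\phi_\eps|^2=\log(1/\eps)+O_\delta(1).\]
By a union bound and the Borel--Cantelli lemma, almost surely for all rational $\delta$,
\[\max_{x\in\eps\Z\cap[0,1]}|\langle X,\phi_\eps(\cdot-x)\rangle|\le(\sqrt2+o(1))\log(1/\eps),\]
and likewise for $\tilde X$. Suppose that $X-\tilde X=c+\lambda\one_{(x_0,\infty)}$ on $(x_0-2\delta,x_0+2\delta)$, and take $x\in\eps\Z\cap[0,1]$ within $\eps$ of $x_0$. Since $\phi_\eps$ is odd,
\[\langle X-\tilde X,\phi_\eps(\cdot-x)\rangle=\frac\lambda\pi\log(1/\eps)+O(1).\]
Letting $\eps\to0$ gives $|\lambda|\le2\sqrt2\,\pi$.
\end{proof}

To prove that $\beta_c=1/\sqrt2$, one would also have to exclude differences $X-\tilde X$ that oscillate on all scales without having an isolated jump. Proposition~\ref{prop:unique} does this only for $\beta\le1/20$.

\end{document}
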